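\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sn}[1]{[\![#1]\!]}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\title{Toeplitz matrices on manifolds: Weyl asymptotics from ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compressing multiplication by a complex function to the Laplace eigenfunctions of frequency at most $\lambda$ on a closed manifold of dimension $n$ gives a non-selfadjoint Toeplitz matrix. On the circle, the Weyl law for the eigenvalues of such matrices fails in general, and it is restored by random perturbations that are not exponentially small. We prove that if the geodesic flow is ergodic, the Weyl law holds for almost every real-analytic symbol with no perturbation at all. It also holds for every smooth symbol under random perturbations of size $\e^{-K\lambda}$, however large $K$ is. If the manifold has a Killing field, both conclusions fail for almost every analytic symbol. The main step is deterministic: ergodicity lowers the number of very small singular values from $\mO(\lambda^{n-1})$ to $o(\lambda^{n-1})$.
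\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a compact connected smooth Riemannian manifold without boundary, of dimension $n\ge2$, and consider the operator $P=\sqrt{-\Delta}$. We normalize the Riemannian measure $dx$ to have mass $1$. Let $\varphi_1=1,\varphi_2,\dots$ be a real orthonormal basis of eigenfunctions, with $P\varphi_j=\lambda_j\varphi_j$ and $0=\lambda_1<\lambda_2\le\cdots$. Write $\Pi=\one_{[0,\lambda]}(P)$ and let $H_\lambda$ be the range of $\Pi$, of dimension $N=N(\lambda)$. The \emph{Toeplitz matrix} with symbol $p\in C^\infty(M;\C)$ is
\begin{equation}\label{toep}
T_\lambda(p)=\Pi\,p\,\Pi:\ H_\lambda\to H_\lambda .
\end{equation}
It changes only when $\lambda$ crosses an eigenvalue, so $\lambda\to\infty$ will always run through $\spec(P)$. On the circle, \eqref{toep} is a classical Toeplitz matrix, and trigonometric polynomials give the band matrices. On a flat torus it is a multilevel Toeplitz matrix indexed by the lattice points of a ball.

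For an $N\times N$ matrix $A$, let $\mu(A)=N^{-1}\sum_{z\in\spec(A)}\delta_z$, with algebraic multiplicities. We say that matrices $A_\lambda$ obey the \emph{Weyl law} with symbol $p$ if
\begin{equation}\label{weyl}
\mu(A_\lambda)\rightharpoonup p_*(dx),\qquad\lambda\to\infty .
\end{equation}
Equivalently, for every Borel set $\Omega\subset\C$ such that $p^{-1}(\partial\Omega)$ has measure zero,
\[
\#(\spec(A_\lambda)\cap\Omega)=\frac1{(2\pi)^n}\operatorname{vol}\{(x,\xi)\in T^*M;\ |\xi|\le\lambda,\ p(x)\in\Omega\}+o(\lambda^n).
\]

For real $p$, the matrices $T_\lambda(p)$ obey \eqref{weyl} on every manifold. This is Szeg\H{o}'s theorem in the form given by Guillemin and Widom \cite{Gu79,Wi79}, see also \cite{LS96}. For complex $p$ it can fail completely: on the circle, $T_\lambda(\e^{ix})$ is nilpotent. More generally, the eigenvalues of band matrices accumulate on the arcs found by Schmidt and Spitzer \cite{SS60}, which are usually far from the range of $p$. Sj\"ostrand and Vogel \cite{SV} and Basak, Paquette and Zeitouni \cite{BPZ20} showed that a small random perturbation moves most eigenvalues back to this range and restores \eqref{weyl}. In \cite{SV} the perturbation can be as small as $\e^{-N^{\varepsilon_0}}$, $\varepsilon_0<1$.

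The restriction to subexponential sizes is typical of the subject. When the symbol is analytic, conjugation by operators of norm $\e^{c\lambda}$ deforms the phase space into the complex domain and can change the values of the symbol. A perturbation must be strong enough to defeat these conjugations. One therefore expects analytic problems to violate the Weyl law. We shall show that for the matrices \eqref{toep} the outcome depends on the geodesic flow, and that an ergodic flow makes the perturbation unnecessary for almost every analytic symbol.

\subsection{Random symbols and random perturbations}
Let $\alpha$ be a complex random variable such that, for some $C,\kappa>0$,
\begin{equation}\label{ball}
\mathbb E|\alpha|<\infty,\qquad \mathbb P(|\alpha-w|\le r)\le Cr^\kappa\quad\text{for all }w\in\C,\ r>0 .
\end{equation}
Real and complex Gaussian variables are examples. Let $\alpha_j$ and $\alpha_{j,k}$ be independent copies of $\alpha$. Fix numbers $\sigma_j$ such that, for some $K>0$ and all $m$,
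\begin{equation}\label{sigma}
\e^{-K(1+\lambda_j)}\le\sigma_j\le C_m(1+\lambda_j)^{-m},
\end{equation}
and put
\begin{equation}\label{pot}
v_\omega=\sum_j\sigma_j\alpha_j\varphi_j .
\end{equation}
This function is almost surely smooth and does not depend on $\lambda$. We consider two kinds of perturbation:
\begin{equation}\label{noise}
\text{(i)}\quad W_\lambda=(\alpha_{j,k})_{1\le j,k\le N},\qquad\qquad\text{(ii)}\quad W_\lambda=T_\lambda(v_\omega).
\end{equation}

For $K>0$, let $\mathcal A_K$ be the Banach space of functions $\sum c_j\varphi_j$ with $\sum|c_j|\e^{K\lambda_j}<\infty$. If $(M,g)$ is real-analytic, then $\bigcup_{K>0}\mathcal A_K$ is the space of real-analytic functions \cite{Se69}. As in \cite{HSY92}, a Borel subset of $\mathcal A_K$ is called \emph{prevalent} if some compactly supported probability measure gives mass $1$ to each of its translates. We then say that it contains \emph{almost every} element of $\mathcal A_K$. Prevalent sets are dense, and in finite dimension they are the sets of full Lebesgue measure.

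\section{Main results}

Let $\Phi^t$ be the geodesic flow on $S^*M$, let $d\rho$ be the normalized Liouville measure, and let $\gamma_\rho$ be the geodesic with initial data $\rho$. Our dynamical assumption says that almost every geodesic has no mean drift:
\begin{equation}\tag{H}\label{H}
\lim_{t\to+\infty}\frac1t\int_0^t\beta(\dot\gamma_\rho(s))\,ds=0\quad\text{for a.e. }\rho,\ \text{for every smooth $1$-form }\beta .
\end{equation}
\emph{Every ergodic geodesic flow satisfies \eqref{H}}, since $\beta(\dot\gamma)$ is odd in the velocity. This covers all manifolds of negative curvature, and also some real-analytic metrics on the two-sphere \cite{BG89}. A product of two manifolds with ergodic flows satisfies \eqref{H} as well. Indeed, its flow is ergodic on almost every level set of the ratio of the two speeds, and these level sets are invariant under reversal of the velocity.

\subsection{Eigenvalue asymptotics without perturbation}

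\begin{theo}\label{t1}
Assume \eqref{H}. Let $p_0\in C^\infty(M;\C)$ and $p_\omega=p_0+v_\omega$, with $v_\omega$ as in \eqref{pot}. Then, almost surely,
\[
\mu(T_\lambda(p_\omega))\rightharpoonup(p_\omega)_*(dx),\qquad\lambda\to\infty .
\]
In particular, for every $K>0$ and almost every $p\in\mathcal A_K$, the matrices $T_\lambda(p)$ obey the Weyl law with symbol $p$.
\end{theo}

The symbol is chosen once, and nothing is added to its Toeplitz matrices. Since $K$ is arbitrary, the eigenfunction coefficients of the symbol may decay at any exponential rate.

\subsection{Exponentially small perturbations}

For a prescribed symbol we have the following result.

\begin{theo}\label{t2}
Assume \eqref{H}. Let $p\in C^\infty(M;\C)$, let $K>0$, and let $W_\lambda$ be either of the matrices in \eqref{noise}. If
\[
\e^{-K\lambda}\le\delta_\lambda\le\lambda^{-3n-4}
\]
for large $\lambda$, then almost surely $T_\lambda(p)+\delta_\lambda W_\lambda$ obeys the Weyl law with symbol $p$.
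\end{theo}

Both theorems rest on a deterministic estimate. We denote singular values by $s_j$.

\begin{theo}\label{t3}
Let $0$ be a regular value of $q\in C^\infty(M;\C)$. Then
\[
m_\lambda(q):=\#\{j;\ s_j(T_\lambda(q))\le\lambda^{-2}\}=\mO(\lambda^{n-1}).
\]
If \eqref{H} holds, then $m_\lambda(q)=o(\lambda^{n-1})$.
\end{theo}

\subsection{Spectral instability}

The dynamical assumption cannot be dropped. A nonzero Killing field $X$ violates \eqref{H}, because $g(X,\dot\gamma)$ is constant along geodesics. In that case the conclusions are reversed.

\begin{theo}\label{t4}
Let $X$ be a nonzero Killing field on $M$, and let $K>0$. The set of $p\in\mathcal A_K$ with $\int_M\overline p\,Xp\,dx\ne0$ is open, dense and prevalent. For each such $p$, and for any matrices $E_\lambda$ with $\|E_\lambda\|=\mO(\e^{-\varepsilon\lambda})$ for some $\varepsilon>0$,
\begin{equation}\label{defect}
\limsup_{\lambda\to\infty}\int_\C|z|^2\,d\mu(T_\lambda(p)+E_\lambda)<\int_M|p|^2\,dx .
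\end{equation}
Hence the Weyl law fails along every subsequence.
\end{theo}

\begin{cor}
Let $M$ be a closed orientable surface of constant curvature and let $K>0$. If the genus is at least $2$, the Weyl law holds for $T_\lambda(p)$ for almost every $p\in\mathcal A_K$. If the genus is $0$ or $1$, it fails for almost every $p\in\mathcal A_K$.
\end{cor}

The exponential scale is exactly where the dynamics begins to matter. For subexponential $\sigma_j$ and $\delta_\lambda$, Theorems \ref{t1} and \ref{t2} hold on every manifold, see Remark \ref{rem:sub}.

Some questions remain open. We do not know whether Theorem \ref{t1} holds for \emph{every} analytic symbol, or for generic finite sums of eigenfunctions. Theorem \ref{t3} gives no rate of convergence. We also do not treat metrics which violate \eqref{H} and have no Killing field.

\subsection{Related results}

Probabilistic Weyl laws were proved by Hager and Sj\"ostrand \cite{HS08} for semiclassical pseudodifferential operators, and by Sj\"ostrand \cite{Sj10} for perturbations by potentials. For quantized tori and Berezin--Toeplitz operators see \cite{CZ10,Vo20,Ol23}, and for recent developments see \cite{No26,Be26}. The closest predecessor of Theorem \ref{t1} is the work of Bordeaux Montrieux and Sj\"ostrand \cite{BMS10}. They obtain almost sure Weyl asymptotics for an elliptic operator with a fixed random potential, whose eigenfunction coefficients decay subexponentially. In all the results of this kind known to us, exponentially small perturbations and analytic random symbols are excluded. For band matrices on the circle, exponentially small perturbations are discussed by Basak \cite{Ba25}.

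Without perturbation, Tilli \cite{Ti99} proved \eqref{weyl} for classical Toeplitz matrices when the range of the symbol has empty interior and connected complement. In our setting the range typically has interior points. Widom \cite{Wi90} conjectured that on the circle, analytic continuation of the symbol to an annulus is the only obstruction to \eqref{weyl}. Theorem \ref{t1} shows that analyticity is generically no obstruction when the geodesic flow is ergodic.

The use of complex deformations of phase space to bound determinants goes back to Melin and Sj\"ostrand \cite{MS02}. The proof of Theorem \ref{t4} is an elementary instance. On flat tori the same conjugation underlies the amoeba formula proposed by Wang, Song and Wang \cite{WSW24}; see \cite{XXH24} for the role of the shape of the cutoff. Ergodicity also appears in Sj\"ostrand's work on the damped wave equation \cite{Sj00}, where it makes most decay rates concentrate at one value.

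Three ideas in our proof come from earlier work. The relation between Toeplitz operators on a flow and the mean winding of their symbols is due to Curto, Muhly and Xia \cite{CMX90}, and uses Schwartzman's asymptotic cycles \cite{Sc57}. Lemma \ref{line} follows a standard argument from the theory of Toeplitz kernels of Makarov and Poltoratski \cite{MP10}. The use of complex symmetry to control perturbations by potentials is taken from \cite{Sj10}.

\subsection{Outline of the proof}

We have to show that the small singular values of $T_\lambda(p-z)$ contribute $o(\lambda^n)$ to the logarithm of the determinant. Section \ref{sec:lb} shows that almost surely each of them is at least $\e^{-C\lambda}$. A bound $\mO(\lambda^{n-1})$ on their number then just fails to be enough, and a bound $o(\lambda^{n-1})$ suffices.

In Section \ref{sec:gen} we show that the corresponding singular vectors are concentrated at frequencies $\lambda+\mO(1)$. At these frequencies the problem reduces to a family of Wiener--Hopf equations on the line, one for each geodesic $\gamma$, with symbol $p(\gamma(t))-z$. In Section \ref{sec:geo} we deduce from \eqref{H} that this symbol has mean winding number zero. We then show that the equation has no nonzero solution once an arbitrarily small spectral gap is imposed. Section \ref{sec:count} makes the reduction precise and proves Theorem \ref{t3}. The other theorems are proved in Section \ref{sec:conv}.

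\section{A general discussion of Toeplitz matrices on manifolds}\label{sec:gen}

\subsection{Standard facts}
By \cite{Ho68}, we have $N\sim c_0\lambda^n$ with $c_0>0$, and uniformly in $x\in M$,
\begin{equation}\label{hor}
\sum_{\tau\le\lambda_j\le\tau+1}\varphi_j(x)^2\le C(1+\tau)^{n-1}\quad(\tau\ge0),\qquad \frac1N\sum_{\lambda_j\le\lambda}\varphi_j(x)^2\longrightarrow1 .
\end{equation}
We also use Bernstein's inequality \cite{FM10}:
\begin{equation}\label{bern}
\|\nabla u\|_{L^4}\le C\lambda\|u\|_{L^4},\qquad u\in H_\lambda .
\end{equation}

Fix a continuous linear map $\Op$ from $C^\infty(S^*M)$ to the classical pseudodifferential operators of order $0$, such that $\Op(a)$ has principal symbol $a$ and $\Op(1)=1$. For some $r$ we have $\|\Op(a)\|\le C\|a\|_{C^r}$. For $q\in C^\infty(M)$, put $w(\rho,t)=q(\gamma_\rho(t))$. Egorov's theorem gives
\begin{equation}\label{egorov}
\Op(a)\,\e^{itP}q=\big(\Op(a\,w(\cdot,t))+R_t\big)\e^{itP},
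\end{equation}
where $R_t(1+P)$ is bounded on $L^2$, locally uniformly in $t$.

Finally, suppose that the periodic points of $\Phi^t$ have measure zero. Let $A$ be a classical pseudodifferential operator of order $0$ with principal symbol $a$, and let $\chi\in\mathcal S(\R)$. Then
\begin{equation}\label{dg}
\lambda^{1-n}\sum_j\chi(\lambda_j-\lambda)\langle A\varphi_j,\varphi_j\rangle\longrightarrow nc_0\int_\R\chi(s)\,ds\int_{S^*M}a\,d\rho .
\end{equation}
This is the Duistermaat--Guillemin theorem \cite{DG75} in its microlocal form, see \cite[Section 29.1]{Ho85}.

\subsection{Singular values}

\begin{lemma}\label{off}
Let $\lambda^{-1}\le t\le1$ and $0<s\le\lambda$. Suppose that $\|h\|_{C^m(M)}\le A_mt^{-m-1}$ for all $m$. Then for every $k$,
\[
\|(1-\Pi)\,h\,\one_{[0,\lambda-s]}(P)\|\le C_k\,t^{-1}(st)^{-k},
\]
where $C_k$ depends only on $k$, $M$ and the constants $A_m$.
\end{lemma}

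\begin{proof}
Put $L=P^2$ and $Y_k=(1-\Pi)(\operatorname{ad}_L^kh)\one_{[0,\lambda-s]}(P)$. Then $LY_k-Y_kL=Y_{k+1}$. We have $L\ge\lambda^2$ on the range of $1-\Pi$, and $L\le\lambda^2-\lambda s$ on the range of $\one_{[0,\lambda-s]}(P)$. Hence
\[
Y_k=\int_0^\infty\e^{-uL}Y_{k+1}\e^{uL}\,du,\qquad \|Y_k\|\le(\lambda s)^{-1}\|Y_{k+1}\| .
\]
By induction, $\operatorname{ad}_L^kh$ is in local coordinates a sum of terms $c(x)(\partial^\nu h)\partial^{\nu'}$, where $c$ does not depend on $h$, $|\nu'|\le k$ and $|\nu|+|\nu'|\le2k$. Its norm on $H_\lambda$ is therefore at most $C\sum_{m\le k}t^{m-2k-1}\lambda^m\le Ct^{-k-1}\lambda^k$. Combining the two estimates bounds $Y_0$ as claimed.
\end{proof}

The next statement is well known. We include the short proof.

\begin{prop}\label{szego}
For $q\in C^\infty(M;\C)$, the empirical measure of the singular values of $T_\lambda(q)$ converges weakly to $|q|_*(dx)$.
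\end{prop}

\begin{proof}
Lemma \ref{off} with $t=1$, $s=\lambda^{1/2}$, together with \eqref{hor}, gives $\|(1-\Pi)b\Pi\|_{\HS}^2=o(N)$ for smooth $b$. So $T_\lambda(ab)-T_\lambda(a)T_\lambda(b)=\Pi a(1-\Pi)b\Pi$ has trace norm $o(N)$. It follows from \eqref{hor} that $N^{-1}\tr(T_\lambda(q)^*T_\lambda(q))^k\to\int|q|^{2k}dx$ for every $k$.
\end{proof}

\subsection{Frequencies away from the cutoff}
From here to the end of Section \ref{sec:count}, we fix $q\in C^\infty(M;\C)$ with $0$ as a regular value. Then $Z=q^{-1}(0)$ is empty or a submanifold of codimension $2$, and
\begin{equation}\label{vol}
\int_{\{|q|\le t\}}dx\le Ct^2,\qquad t>0 .
\end{equation}
Write $T=T_\lambda(q)$. Let $Q_\tau$ be the spectral projection of $T^*T$ for the interval $[0,\tau^2]$, extended by $0$ to $L^2(M)$.

\begin{lemma}\label{deep}
Let $\lambda^{-1}\le t\le1$, $0<s\le\lambda$ and $\ell\ge1$. If $I\subset[0,\lambda-s]$ is an interval of length at most $\ell$, then
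\[
\|\one_I(P)Q_\tau\|_{\HS}^2\le C_k\,\ell\lambda^{n-1}\big(t^2+\tau^2t^{-2}+t^{-2}(st)^{-2k}\big).
\]
\end{lemma}

\begin{proof}
Put
\[
r_t=\frac{t^2}{|q|^2+t^2},\qquad h_t=\frac{\overline q}{|q|^2+t^2},
\]
so that $1=r_t+h_tq$. By \eqref{vol}, $\int r_t^2\,dx\le Ct^2$. The function $\zeta\mapsto\overline\zeta/(1+|\zeta|^2)$ is bounded with all its derivatives, so $\|h_t\|_{C^m}\le A_mt^{-m-1}$. Now
\[
\one_I(P)Q_\tau=\one_I(P)\,r_t\,Q_\tau+\one_I(P)\,h_t\,TQ_\tau+\one_I(P)\,h_t(1-\Pi)\,qQ_\tau .
\]
By \eqref{hor},
\[
\|\one_I(P)r_t\|_{\HS}^2=\int r_t^2\sum_{\lambda_j\in I}\varphi_j^2\,dx\le C\ell\lambda^{n-1}t^2 .
\]
The other two terms have rank $\mO(\ell\lambda^{n-1})$. The second has norm $\mO(\tau/t)$. The third has norm $\mO(t^{-1}(st)^{-k})$, by Lemma \ref{off} applied to $\overline{h_t}$.
\end{proof}

\begin{prop}\label{tight}
There is a constant $C$ such that, for large $\lambda$,
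\begin{align}
\rank Q_\tau&\le C\tau\lambda^n, &&\lambda^{-1/2}\le\tau\le1,\label{mid}\\
\|\one_{[0,\lambda-\ell]}(P)\,Q_{\lambda^{-2}}\|_{\HS}^2&\le C\ell^{-1/3}\lambda^{n-1}, &&1\le\ell\le\lambda .\label{tail}
\end{align}
\end{prop}

\begin{proof}
For \eqref{mid}, apply Lemma \ref{deep} with $s=\lambda^{1/2}$, $I=[0,\lambda-s]$, $t=\tau^{1/2}$ and $k=2$. This gives $\|\one_I(P)Q_\tau\|_{\HS}^2\le C\tau\lambda^n$. The interval $]\lambda-s,\lambda]$ contains $\mO(\lambda^{n-1/2})$ eigenvalues of $P$, and \eqref{mid} follows.

For \eqref{tail}, cover $[0,\lambda-\ell]$ by the intervals $I_s=\,]\lambda-2s,\lambda-s]\cap[0,\infty[$, where $s=2^m\ell\le\lambda$, $m\ge0$. With $t=s^{-2/3}$ and $k=4$, Lemma \ref{deep} gives
\[
\|\one_{I_s}(P)Q_{\lambda^{-2}}\|_{\HS}^2\le C\lambda^{n-1}\big(s^{-1/3}+\lambda^{-4}s^{7/3}\big)\le2C\lambda^{n-1}s^{-1/3}.
\]
It remains to sum over $m$.
\end{proof}

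Taking $\ell=1$ in \eqref{tail} and using \eqref{hor}, we get $m_\lambda(q)=\rank Q_{\lambda^{-2}}=\mO(\lambda^{n-1})$. This is the first part of Theorem \ref{t3}.

\section{Toeplitz operators along geodesics}\label{sec:geo}

\subsection{The mean winding number}

\begin{lemma}\label{wind}
Assume \eqref{H}. Then the periodic points of $\Phi^t$ have measure zero. Moreover, for almost every $\rho$, the function $t\mapsto q(\gamma_\rho(t))$ has no zeros on $\R$, and any continuous branch $\theta_\rho$ of its argument satisfies $\theta_\rho(t)=o(t)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Apply \eqref{H} to a countable family of $1$-forms which is dense for the uniform norm. We find a set of full measure on which the limit in \eqref{H} vanishes for all $\beta$ at once. A primitive closed geodesic has finitely many self-intersections. A suitable form, supported near a point through which it passes only once, has nonzero integral over it. So this set contains no periodic point.

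The set of $\rho$ whose geodesic meets $Z$ is the image of $S^*M|_Z\times\R$ under the flow. This manifold has dimension $2n-2<\dim S^*M$, so its image has measure zero. For the other $\rho$ we have $\theta_\rho'=\beta_q(\dot\gamma_\rho)$, where $\beta_q=\operatorname{Im}(dq/q)$. By \eqref{vol}, $|\beta_q|\le C/|q|$ is integrable on $M$.

Regard $1$-forms as functions on $S^*M$, and let $\mathcal E$ be the conditional expectation with respect to the $\Phi^t$-invariant sets. Birkhoff's theorem gives $\theta_\rho(t)/t\to(\mathcal E\beta_q)(\rho)$ almost everywhere. It also shows that \eqref{H} means $\mathcal E\beta=0$ for smooth forms $\beta$. Since $\mathcal E$ is a contraction in $L^1$ and $\beta_q$ is an $L^1$ limit of smooth forms, $\mathcal E\beta_q=0$.
\end{proof}

\subsection{An injectivity result on the line}
We write $\widehat f(s)=\int\e^{-its}f(t)\,dt$ and let $H^1$, $H^2$ be the Hardy spaces of the upper half-plane. For the facts about them used below, see \cite[Chapters II and III]{Ga}.

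\begin{lemma}\label{line}
Let $w:\R\to\C\setminus\{0\}$ be smooth and bounded, with a continuous argument $\theta$ such that $\theta(t)=o(t)$ as $t\to+\infty$. Let $\eta>0$ and $f\in L^2(\R)$. If
\[
\operatorname{supp}\widehat f\subset\,]-\infty,-\eta],\qquad\operatorname{supp}\widehat{wf}\subset[0,\infty[,
\]
then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $f\ne0$. The functions $wf$ and $\e^{-i\eta t}\overline f$ belong to $H^2$. Their product
\[
F=|w||f|^2\e^{i\psi},\qquad\psi(t)=\theta(t)-\eta t,
\]
is a nonzero element of $H^1$. Write $F=\Theta\,\e^{u+i\widetilde u}$. Here $\Theta$ is inner, $u$ is the Poisson extension of $\log|F|\in L^1(dt/(1+t^2))$, and $\widetilde u$ is a harmonic conjugate of $u$.

We claim that on $\R$, outside a discrete set, $\widetilde u-\psi$ is nonincreasing. Let $J$ be a bounded open interval. Choose a real $\psi_J\in C_c^\infty(\R)$ equal to $\psi$ on $J$, and set
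\[
\Gamma(\zeta)=\frac1\pi\int\frac{\psi_J(t)}{t-\zeta}\,dt,\qquad\operatorname{Im}\zeta>0 .
\]
This function is holomorphic, bounded and smooth up to $\R$, and $\operatorname{Im}\Gamma=\psi$ on $J$. Thus $F_J=F\e^{-\Gamma}\in H^1$ is nonnegative almost everywhere on $J$. By reflection it extends holomorphically across $J$. So does its inner factor $\Theta$, whose argument is nondecreasing on $J$.

In the upper half-plane, $\widetilde u-\operatorname{Im}\Gamma$ is a continuous argument of $F_J/\Theta$. Between consecutive zeros of $F_J$ in $J$, its boundary value equals $-\arg\Theta$ plus a constant. When $t$ increases through a zero of order $m$, it drops by $\pi m$. This proves the claim.

Hence $\widetilde u(t)\le C+\psi(t)\le-\eta t/2$ for almost every large $t$. For some $c>0$ and all large $A$, we get
\[
\int_{\{|\widetilde u|>A\}}\frac{dt}{1+t^2}\ge\frac cA .
\]
By Kolmogorov's weak type inequality for the conjugate function, and the density of smooth functions in $L^1$, the left hand side is $o(1/A)$. This is a contradiction.
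\end{proof}

\section{Counting small singular values}\label{sec:count}

Assume \eqref{H}. We now prove the second part of Theorem \ref{t3}. By Lemma \ref{wind}, we may use \eqref{dg}.

Fix $\eta>0$. Let $Q=Q_{\lambda^{-2}}$, and let $Q'$ be the orthogonal projection onto the intersection of the ranges of $Q$ and $\one_{[0,\lambda-\eta]}(P)$. By \eqref{dg} with $A=1$,
\begin{equation}\label{gap}
\rank Q-\rank Q'\le\#\{j;\ \lambda-\eta<\lambda_j\le\lambda\}\le(C\eta+o(1))\lambda^{n-1},
\end{equation}
where $C$ does not depend on $\eta$.

\subsection{A limiting seminorm}
For $k\in C_c^\infty(S^*M\times\R)$ define
\[
B_\lambda(k)=\int\Op(k(\cdot,t))\,\e^{it(P-\lambda)}\,dt,\qquad
\sn k=\limsup_{\lambda\to\infty}\lambda^{(1-n)/2}\|B_\lambda(k)Q'\|_{\HS}.
\]
If $k=a\otimes b$, then $B_\lambda(k)=\Op(a)\check b(P-\lambda)$, where $\check b(s)=\int\e^{its}b(t)\,dt$. As before, we put $w(\rho,t)=q(\gamma_\rho(t))$.

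\begin{lemma}\label{semi}
We have $\sn k\le C\|k\|_{L^2}$, so $\sn\cdot$ extends to a continuous seminorm on $L^2(S^*M\times\R)$. For $a\in C^\infty(S^*M)$ and $b\in\mathcal S(\R)$,
\begin{align}
\sn{a\otimes b}&=\limsup_{\lambda\to\infty}\lambda^{(1-n)/2}\|\Op(a)\check b(P-\lambda)Q'\|_{\HS},\label{s0}\\
\sn{w\,(a\otimes b)}&=\limsup_{\lambda\to\infty}\lambda^{(1-n)/2}\|\Op(a)\check b(P-\lambda)\,qQ'\|_{\HS}.\label{s1}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{hor} we get, for $\lambda\ge1$,
\begin{equation}\label{crude}
\|\Op(a)\check b(P-\lambda)\|_{\HS}\le C\lambda^{(n-1)/2}\|a\|_{C^r}\sup_s(1+|s|)^n|\check b(s)| .
\end{equation}
If $k=\sum a_i\otimes b_i$ is a finite sum, then
\[
\|B_\lambda(k)\|_{\HS}^2=\sum_{i,l}\sum_j\big(\check b_i\overline{\check b_l}\big)(\lambda_j-\lambda)\,\langle\Op(a_l)^*\Op(a_i)\varphi_j,\varphi_j\rangle .
\]
By \eqref{dg} and Plancherel's formula,
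\begin{equation}\label{planch}
\lambda^{1-n}\|B_\lambda(k)\|_{\HS}^2\longrightarrow2\pi nc_0\|k\|_{L^2}^2 .
\end{equation}
Expanding a general $k$ in a Fourier series in $t$, we can write $k=\sum_{m\in\mathbb Z}a_m(\rho)\chi(t)\e^{im\nu t}$. Here $\chi\in C_c^\infty(\R)$, $\nu>0$, and $a_m$ is rapidly decreasing in $C^\infty(S^*M)$. The estimate \eqref{crude} controls the tail of the series uniformly in $\lambda$. Hence \eqref{planch} holds for every $k$, and $\sn k\le C\|k\|_{L^2}$.

For $b\in C_c^\infty(\R)$, \eqref{s0} is the definition. To get \eqref{s1} for such $b$, multiply \eqref{egorov} by $b(t)\e^{-it\lambda}$, integrate, and compose with $Q'$. The remainder has Hilbert--Schmidt norm at most
\[
C\|(1+P)^{-1}\Pi\|_{\HS}=\mO\big((\lambda^{n-2}\log\lambda)^{1/2}\big)=o(\lambda^{(n-1)/2}).
\]
By \eqref{crude} and the boundedness of $w$, both sides of \eqref{s0} and \eqref{s1} are continuous in $b\in\mathcal S(\R)$. So the identities extend by density.
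\end{proof}

\begin{prop}\label{zero}
The seminorm $\sn\cdot$ vanishes identically.
\end{prop}

\begin{proof}
Its null space $\mathcal N$ is a closed subspace of $L^2(S^*M\times\R)$. It contains two families of functions.

If $\check b\in C_c^\infty(]-\eta,\infty[)$, then $\check b(P-\lambda)Q'=0$. By \eqref{s0}, $a\otimes b\in\mathcal N$ for every smooth $a$.

If $\check b\in C_c^\infty(]-\infty,0[)$, then $\check b(P-\lambda)=\check b(P-\lambda)\Pi$, so
\[
\check b(P-\lambda)\,qQ'=\check b(P-\lambda)\,TQ' .
\]
Since $\|TQ'\|\le\lambda^{-2}$, it follows from \eqref{crude} and \eqref{s1} that $w\,(a\otimes b)\in\mathcal N$.

Now let $f\in L^2(S^*M\times\R)$ satisfy $\iint fk\,d\rho\,dt=0$ for all $k\in\mathcal N$. Recall that $\int fb\,dt=(2\pi)^{-1}\int\widehat f\,\check b\,ds$, where the Fourier transform is taken in $t$. The first family shows that, for almost every $\rho$, the function $\widehat f(\rho,\cdot)$ vanishes on $]-\eta,\infty[$. The second shows that $\widehat{wf}(\rho,\cdot)$ vanishes on $]-\infty,0[$. By Lemmas \ref{wind} and \ref{line}, $f(\rho,\cdot)=0$ for almost every $\rho$. Therefore $\mathcal N$ is the whole space.
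\end{proof}

\subsection{End of the proof of Theorem \ref{t3}}
Fix $\ell\ge1$ and choose $b\in\mathcal S(\R)$ with $\check b=1$ on $[-\ell,0]$. Proposition \ref{zero} and \eqref{s0} with $a=1$ give
\[
\|\one_{]\lambda-\ell,\lambda]}(P)Q'\|_{\HS}^2=o(\lambda^{n-1}).
\]
Since $Q'\le Q$, we conclude from \eqref{tail} that $\rank Q'=\|Q'\|_{\HS}^2\le(C\ell^{-1/3}+o(1))\lambda^{n-1}$. Together with \eqref{gap}, this yields
\[
\limsup_{\lambda\to\infty}\lambda^{1-n}m_\lambda(q)\le C(\eta+\ell^{-1/3}).
\]
Let $\eta\to0$ and $\ell\to\infty$. \qed

\section{A lower bound on the smallest singular value}\label{sec:lb}

This section does not use \eqref{H}. We express the resolvent through logarithmic derivatives of the determinant with respect to the random coefficients.

\begin{lemma}\label{logder}
Let $F$ be a polynomial in finitely many independent copies of $\alpha$, of degree at most $N$ in each variable. Then for every $j$ and every $L>0$,
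\[
\mathbb P(|\partial_jF|>L|F|)\le CN(N/L)^\kappa .
\]
\end{lemma}

\begin{proof}
Fix all variables except the $j$th. If the resulting polynomial is identically zero, the event is empty. Otherwise its logarithmic derivative is $\sum_\zeta(\alpha_j-\zeta)^{-1}$, where $\zeta$ runs over at most $N$ roots. The event then forces $\alpha_j$ to lie within $N/L$ of a root, and we apply \eqref{ball}.
\end{proof}

\begin{lemma}\label{square}
There is a constant $C_0$ such that every function $R(x,y)$ in $H_\lambda\otimes H_\lambda$ satisfies
\[
\sum_{\lambda_j,\lambda_k\le C_0\lambda}\Big|\iint R(x,y)^2\varphi_j(x)\varphi_k(y)\,dx\,dy\Big|^2\ge\frac12\|R\|_{L^2(M\times M)}^4 .
\]
\end{lemma}

\begin{proof}
Denote the integrals by $c_{j,k}$. Applying \eqref{bern} in each variable, we get
\[
\sum_{j,k}(\lambda_j^2+\lambda_k^2)|c_{j,k}|^2=\|\nabla(R^2)\|_{L^2}^2\le4\|R\|_{L^4}^2\|\nabla R\|_{L^4}^2\le C\lambda^2\|R^2\|_{L^2}^2 .
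\]
If $C_0^2\ge2C$, the terms with $\max(\lambda_j,\lambda_k)>C_0\lambda$ account for at most half of $\sum|c_{j,k}|^2=\|R^2\|_{L^2}^2$. Finally, $\|R^2\|_{L^2}\ge\|R\|_{L^2}^2$ by the Cauchy--Schwarz inequality.
\end{proof}

Referring to \eqref{noise}, put $\sigma(\lambda)=1$ in case (i) and $\sigma(\lambda)=\min_{\lambda_j\le C_0\lambda}\sigma_j$ in case (ii). By \eqref{sigma}, $\sigma(\lambda)\ge\e^{-C\lambda}$ for large $\lambda$.

\begin{prop}\label{res}
Let $p\in C^\infty(M;\C)$ and $z\in\C$, and let $\delta_\lambda>0$ be deterministic. There is a constant $C$ such that almost surely, for all large $\lambda$,
\[
\|(T_\lambda(p)+\delta_\lambda W_\lambda-z)^{-1}\|\le\frac{\lambda^C}{\delta_\lambda\,\sigma(\lambda)} .
\]
\end{prop}

\begin{proof}
Let $D$ be the determinant of $T_\lambda(p)+\delta_\lambda W_\lambda-z$, and let $R$ be the inverse of this matrix. We take $L=\lambda^{C_1}$, with $C_1$ so large that the exceptional events below have total probability $\mO(\lambda^{-n-1})$. This is summable over the nonzero points of $\spec(P)$. By the Borel--Cantelli lemma it is enough to prove the bound outside these events.

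In case (i), $D$ is a nonzero polynomial in the $\alpha_{j,k}$. Since $\alpha$ has no atoms, $D\neq0$ almost surely. We have $\partial_{\alpha_{j,k}}D/D=\delta_\lambda R_{k,j}$. Lemma \ref{logder} bounds all these quantities by $L$ outside an exceptional event, and then $\|R\|\le NL/\delta_\lambda$.

In case (ii), condition on the $\alpha_j$ with $\lambda_j>C_0\lambda$. Then $D$ is a polynomial in the remaining $\mO(\lambda^n)$ variables, of degree at most $N$ in each. Its degree in $\alpha_1$ is exactly $N$, because $\varphi_1=1$. So $D\ne0$ almost surely. Apply Lemma \ref{logder} to $D$ and to each $\partial_kD$. Outside an exceptional event, we obtain
\[
|\partial_kD|\le L|D|,\qquad|\partial_j\partial_kD|\le L^2|D|,\qquad\text{hence}\qquad|\partial_j\partial_k\log D|\le2L^2,
\]
for all $\lambda_j,\lambda_k\le C_0\lambda$.

In the real basis $(\varphi_j)$ every Toeplitz matrix is symmetric. The integral kernel of $R$ therefore satisfies $R(x,y)=R(y,x)$, and
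\begin{align*}
\partial_j\partial_k\log D&=-\delta_\lambda^2\sigma_j\sigma_k\tr\big(R\,T_\lambda(\varphi_k)\,R\,T_\lambda(\varphi_j)\big)\\
&=-\delta_\lambda^2\sigma_j\sigma_k\iint R(x,y)^2\varphi_j(x)\varphi_k(y)\,dx\,dy .
\end{align*}
Lemma \ref{square} now gives $\|R\|^4\le\|R\|_{\HS}^4\le C\lambda^{2n}L^4(\delta_\lambda\sigma(\lambda))^{-4}$.
\end{proof}

\section{Convergence of the empirical measure}\label{sec:conv}

\subsection{Logarithmic potentials}

\begin{prop}\label{det}
Let $0$ be a regular value of $q\in C^\infty(M;\C)$. Suppose that, for large $\lambda$, the matrices $A_\lambda$ are invertible and satisfy
\begin{equation}\label{crit}
\|A_\lambda-T_\lambda(q)\|\le\lambda^{-3},\qquad m_\lambda(q)\,\log^+\|A_\lambda^{-1}\|=o(\lambda^n).
\end{equation}
Then $N^{-1}\log|\det A_\lambda|\to\int_M\log|q|\,dx$.
\end{prop}

\begin{proof}
Let $s_j$ be the singular values of $A_\lambda$, and let $\nu(\tau)=\#\{j;\ s_j\le\tau\}$. For $0<\varepsilon\le1/2$,
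\begin{equation}\label{split}
\log|\det A_\lambda|=\sum_j\log\max(s_j,\varepsilon)-\int_0^\varepsilon\nu(\tau)\,\frac{d\tau}\tau .
\end{equation}
The $s_j$ differ from the singular values of $T_\lambda(q)$ by at most $\lambda^{-3}$. By Proposition \ref{szego}, the sum in \eqref{split}, divided by $N$, tends to $\int\log\max(|q|,\varepsilon)\,dx$.

Also $\nu(\tau)\le\rank Q_{\tau+\lambda^{-3}}$. We split the integral into three ranges.
\begin{itemize}
\item By \eqref{mid}, the range $\lambda^{-1/2}\le\tau\le\varepsilon$ contributes at most $C\varepsilon\lambda^n$.
\item By \eqref{mid} and monotonicity, the range $\lambda^{-3}\le\tau\le\lambda^{-1/2}$ contributes $\mO(\lambda^{n-1/2}\log\lambda)$.
\item For $\tau\le\lambda^{-3}$ we have $\nu(\tau)\le m_\lambda(q)$, and $\nu(\tau)=0$ if $\tau<\|A_\lambda^{-1}\|^{-1}$. This range contributes at most $m_\lambda(q)\log^+\|A_\lambda^{-1}\|=o(\lambda^n)$.
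\end{itemize}
Divide \eqref{split} by $N$, and let first $\lambda\to\infty$ and then $\varepsilon\to0$. The function $\log|q|$ is integrable by \eqref{vol}, so the result follows.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
For Theorem \ref{t1}, set $p=p_\omega$ and $A_\lambda=T_\lambda(p_\omega)=T_\lambda(p_0)+T_\lambda(v_\omega)$. For Theorem \ref{t2}, set $A_\lambda=T_\lambda(p)+\delta_\lambda W_\lambda$. In the latter case, almost surely $\|W_\lambda\|\le\lambda^{3n+1}$ for large $\lambda$. This is clear in case (ii). In case (i) it follows from $\mathbb E\|W_\lambda\|=\mO(\lambda^{2n})$, Markov's inequality and the Borel--Cantelli lemma. So in both theorems, almost surely,
\[
\|A_\lambda-T_\lambda(p)\|\le\lambda^{-3}\quad\text{for large }\lambda .
\]

By Proposition \ref{res} and Fubini's theorem, almost surely and for almost every $z\in\C$,
\[
\log^+\|(A_\lambda-z)^{-1}\|=\mO(\lambda).
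\]
Fix such a realization. By Sard's theorem almost every $z$ is a regular value of $p$, and then Theorem \ref{t3} gives $m_\lambda(p-z)=o(\lambda^{n-1})$. Thus \eqref{crit} holds for $A_\lambda-z$ and $q=p-z$. By Proposition \ref{det}, for almost every $z$,
\[
\int_\C\log|\zeta-z|\,d\mu(A_\lambda)(\zeta)\longrightarrow\int_M\log|p(x)-z|\,dx .
\]
The measures $\mu(A_\lambda)$ are supported in a fixed disc, so their potentials are bounded in $L^2_{\rm loc}(\C)$. The convergence therefore holds in $L^1_{\rm loc}(\C)$. Applying $(2\pi)^{-1}\Delta_z$ gives \eqref{weyl}.

It remains to prove the last assertion of Theorem \ref{t1}. Take $\alpha$ uniformly distributed in the unit disc and $\sigma_j=\e^{-(K+1)\lambda_j}$. The law of $v_\omega$ is then compactly supported in $\mathcal A_K$. The set of symbols for which the Weyl law holds is Borel, and it contains $p_0+v_\omega$ almost surely for every $p_0\in\mathcal A_K$. Hence it is prevalent. \qed

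\begin{remark}\label{rem:sub}
Without \eqref{H} we still have $m_\lambda(p-z)=\mO(\lambda^{n-1})$. So \eqref{crit} holds as soon as $\delta_\lambda\sigma(\lambda)\ge\e^{-o(\lambda)}$. The almost sure statements in Theorems \ref{t1} and \ref{t2} are therefore true for every metric if $\sigma_j\ge\e^{-o(\lambda_j)}$ and $\delta_\lambda\ge\e^{-o(\lambda)}$.
\end{remark}

\subsection{Proof of Theorem \ref{t4}}
The operator $\mathcal D=-iX$ is symmetric and commutes with $P$. Choose an orthonormal basis $(\psi_j)$ with $P\psi_j=\lambda_j\psi_j$ and $\mathcal D\psi_j=m_j\psi_j$. Then $|m_j|\le c\lambda_j$, where $c=\max|X|$.

The quadratic form $\langle\mathcal Dp,p\rangle=-i\int\overline p\,Xp\,dx$ is continuous on $\mathcal A_K$, so the set where it does not vanish is open. Since $X\ne0$, some $m_j$ is nonzero. On each complex line $p+\C\psi_j$ the form then vanishes at most on a circle. So this set is also dense and prevalent.

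Let $p$ belong to it. For real $y$ with $c|y|<K$, the function $p_y=\e^{y\mathcal D}p$, defined by its expansion in the $\psi_j$, is smooth. We have
\[
\frac d{dy}\Big|_{y=0}\|p_y\|_{L^2}^2=2\langle\mathcal Dp,p\rangle\ne0 .
\]
We can thus choose $y$ with $c|y|<K$, $2c|y|<\varepsilon$ and $\|p_y\|_{L^2}<\|p\|_{L^2}$.

Since $X$ is a derivation, $\int\psi_l\psi_k\overline{\psi_j}\,dx=0$ unless $m_j=m_k+m_l$. Hence, on $H_\lambda$,
\[
\e^{y\mathcal D}\big(T_\lambda(p)+E_\lambda\big)\e^{-y\mathcal D}=T_\lambda(p_y)+\widetilde E_\lambda,\qquad\|\widetilde E_\lambda\|\le\e^{2c|y|\lambda}\|E_\lambda\|\to0 .
\]
By Schur's inequality, the sum of the squared moduli of the eigenvalues of a matrix is at most its squared Hilbert--Schmidt norm. Using Proposition \ref{szego}, we obtain
\[
\int|z|^2\,d\mu(T_\lambda(p)+E_\lambda)\le\frac1N\|T_\lambda(p_y)+\widetilde E_\lambda\|_{\HS}^2\longrightarrow\|p_y\|_{L^2}^2<\|p\|_{L^2}^2 .
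\]
This is \eqref{defect}. The measures are supported in a fixed disc, so no subsequence can converge to $p_*(dx)$. \qed

\end{document}
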